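\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}

\title[Topological submanifolds in graded groups]
{{\bf Dimension of topological submanifolds in graded groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Gromov's dimension comparison problem, in every graded group, for compact sets whose topological dimension equals their Euclidean packing dimension. The sharp lower bound known for smooth submanifolds holds for all these sets, and it persists when the two dimensions differ by less than a constant depending only on the group.
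\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In Section 0.6 of \cite{Gr}, M. Gromov gave a formula for the Hausdorff dimension of a smooth submanifold of a Carnot-Carath\'eodory space, and he asked which Hausdorff dimensions are compatible with a given topological dimension. In a graded group $\G$, the lower bound for smooth submanifolds is algebraic. The blow-up of such a submanifold at a point of maximum degree is a homogeneous subgroup. This was proved by Magnani and Vittone for $C^{1,1}$ submanifolds of stratified groups, \cite{MV}, and by Korte and Magnani for $C^1$ curves of graded groups, \cite{KM}. The relevant numbers are therefore the following ones.

\begin{Def}[Extremal degrees]\rm
The {\em degree} of a homogeneous subgroup of $\G$ is its Hausdorff dimension with respect to a homogeneous distance. For $1\le k\le\dim\G$, we denote by $q_k$ and $Q_k$ the least and the largest degree of a $k$-dimensional homogeneous subgroup.
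\end{Def}

Without smoothness there is no blow-up to start from, and sharp lower bounds are known only in special cases. Gromov treated hypersurfaces, contact structures and distributions with many horizontal submanifolds. Together with work of Rumin, his arguments also give a bound in terms of the weights of Lie algebra cohomology, see Pansu's exposition \cite{Pa}. This bound can be smaller than $q_k$. For instance, the seven dimensional quaternionic Heisenberg group has $q_2=3$, while its second cohomology has classes of weight two. The hypersurface estimate was extended to images of Sobolev mappings in \cite{MZ}. Balogh, Tyson and Warhurst, \cite{BTW}, solved the comparison problem with the Euclidean Hausdorff dimension in place of the topological one. Their sharp lower bound does not see the topology, and it is smaller than $q_k$ already for $k=2$ in the first Heisenberg group.

We show that the bound $q_k$ needs no differentiability, no rectifiability and no assumption on the group. Let $\dim_{top}$ denote topological dimension and $\dim_H$ the Hausdorff dimension with respect to a homogeneous distance. Let $\dim_P^E$ and $\cH^k_E$ denote the Euclidean packing dimension and the Euclidean Hausdorff measure.

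\begin{The}[Dimension comparison]\label{main}
For every graded group $\G$ there exists $\ep=\ep(\G)>0$ with the following property. Let $X\subset\G$ be compact, with $\dim_{top}X=k\ge1$. If either $\dim_P^EX<k+\ep$ or $\cH^k_E(X)<\infty$, then
\[
\dim_HX\ge q_k .
\]
\end{The}

Subgroups show that the estimate is sharp. Notice that the loss $\ep$ in the hypothesis causes no loss in the conclusion. A set that does better than every smooth submanifold must be a Euclidean fractal by a definite amount. For sets that are not fractal in this sense, we obtain a complete answer to Gromov's question.

\begin{The}\label{range}
Let $1\le k\le\dim\G$. As $X$ varies among the compact subsets of $\G$ with $\dim_{top}X=\dim_P^EX=k$, the values of $\dim_HX$ fill exactly the interval $[q_k,Q_k]$.
\end{The}

Theorem~\ref{main} applies in particular to rough parametrized submanifolds, in any codimension.

\begin{Cor}\label{holder}
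Let $\varphi:[0,1]^k\to\G$ be a topological embedding. Assume that, in the Euclidean sense, $\varphi$ is either H\"older continuous with exponent larger than $k/(k+\ep)$ or of class $W^{1,p}$ with $p>k$. Then its image has Hausdorff dimension at least $q_k$. If $\varphi$ is also $\alpha$-H\"older for a homogeneous distance, then $\alpha\le k/q_k$.
\end{Cor}

The proof replaces $X$ by a fine relative cycle, which is then made coarser through a sequence of random deformations. Three facts are needed. First, the deformations can be chosen so that they never lower degrees. They then control the Euclidean size of the cycle and its intrinsic size simultaneously, see Proposition~\ref{def}. Second, if no $k$-dimensional subgroup has degree $q$, then a deformation destroys almost all the part of degree $q$, unless a comparable part of another degree is present, see Proposition~\ref{gain}. Third, the Euclidean hypothesis keeps the parts of lower degree small at every scale, see Proposition~\ref{eucl}. One can then remove the degrees $q_k-1,q_k-2,\ldots,k$ in turn, until nothing is left of the cycle.

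Iterated Federer-Fleming approximations in Carnot groups, and their randomization through dual cells, come from the work of Young on filling inequalities, \cite{Y1,Y2}. The idea of playing compactness of currents against the absence of horizontal planes is due to Wenger, \cite{We}. We use it here in every degree, by means of White's rectifiability theorem, \cite{Wh2}. Because of this compactness argument, our $\ep$ is not explicit. We make no claim about sets of larger Euclidean dimension, nor about positivity of the $q_k$-dimensional measure.

\section{Definitions and standard facts}

\subsection{Graded groups in coordinates}

A graded group is a simply connected Lie group whose Lie algebra splits as $V_1\oplus\cdots\oplus V_\iota$, with $[V_i,V_j]\subset V_{i+j}$. We identify it with its Lie algebra, and with $\R^n$ through a basis $(e_1,\ldots,e_n)$ such that $e_i\in V_{d_i}$ and $d_1\le\cdots\le d_n$. We set $Q=\sum_i d_i$, and the dilations are $\delta_re_i=r^{d_i}e_i$. We fix a homogeneous distance $d$, with open balls $B_{x,r}$, and we write $B_r=B_{0,r}$. On bounded sets,
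\begin{equation}\label{comp}
C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/\iota}.
\end{equation}
The letter $C$ stands for constants that depend only on $(\G,d)$, unless stated otherwise.

Let $\theta_1,\ldots,\theta_n$ be the left invariant coframe dual to the basis, and let $g$ be the Riemannian metric that makes it orthonormal. For $I=\{i_1<\cdots<i_l\}$ we set $\theta_I=\theta_{i_1}\wedge\cdots\wedge\theta_{i_l}$ and $d(I)=d_{i_1}+\cdots+d_{i_l}$. Tangent vectors and planes are always left translated to the origin.

A subspace $W$ is {\em homogeneous} if it is invariant under dilations. Its degree is then $\sum_j j\dim(W\cap V_j)$. A simple $k$-vector $\tau\ne0$ spans a homogeneous subspace of degree $q$ exactly when $\theta_I(\tau)=0$ for all $I$ with $d(I)\ne q$. Homogeneous subgroups are the homogeneous subspaces that are subalgebras.

The subspace $\G_j=\{x_1=\cdots=x_j=0\}$ is a normal subgroup, with quotient mapping $\pi_j(x)=(x_1,\ldots,x_j)$. The forms $\theta_1,\ldots,\theta_j$ descend to the quotient, where $e_j$ is central. The subgroup $\G_{n-k}$ has degree $Q_k$.

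Every finitely supported probability measure $m$ on $\G$ has a unique {\em barycenter} $b$, defined by $\int b^{-1}z\,dm(z)=0$. Indeed, $(b^{-1}z)_j$ equals $z_j-b_j$ plus a polynomial in the preceding coordinates of $b$ and $z$, so the equations can be solved one after the other. The barycenter commutes with left translations, and $\pi_jb$ is a polynomial in the moments of the image of $m$ under $\pi_j$.

\subsection{Chains with coefficients in a group}

We use compactly supported flat chains with coefficients in two normed groups:
\[
A=\Q/\Z,\quad |a|=1\ \mbox{ for } a\ne0,\qquad\qquad \Gamma=\R/\Z,\quad |a|=\operatorname{dist}(a,\Z)^{1/2}.
\]
We refer to \cite{Fl,Wh1,Wh2,DH} for push-forwards, the homotopy formula and the constancy theorem. A {\em Lipschitz chain} is a finite combination of Lipschitz images of simplices. A rectifiable $l$-chain $T$ is given by a countably rectifiable set, an orienting unit $l$-vector $\tau$ and a coefficient $c$. Its mass measure $\|T\|$ has density $|c|$ with respect to the $l$-dimensional measure of $g$ on that set. In $\R^l$, an $l$-chain is an integrable coefficient function, and its flat norm equals its mass. We need the following results.

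\begin{itemize}
\item[(F1)] A sequence of chains over $\Gamma$ with uniformly bounded supports, masses and boundary masses has a flat convergent subsequence. This holds because $\Gamma$ is compact, \cite{Fl}.
\item[(F2)] Every flat chain over $\Gamma$ of finite mass is rectifiable. This holds because $\Gamma$ contains no nonconstant path of finite length, \cite{Wh2}.
\item[(F3)] If $T$ has finite mass and $\phi$ is Lipschitz, the slices of $T$ by $\{\phi=t\}$ have masses whose integral in $t$ is at most $\operatorname{Lip}(\phi)\bM(T)$. If $T_i\to T$ in the flat norm, with bounded masses, then along a subsequence $T_i\res\{\phi<t\}\to T\res\{\phi<t\}$ for a.e.\ $t$.
\end{itemize}

\begin{Def}[Mass of a given degree]\rm
For a rectifiable chain $T$, an open set $\Omega$ and $r>0$, we set $\bM_\Omega(T)=\|T\|(\Omega)$ and
\[
\bM^w_\Omega(T)=\sum_{d(I)=w}\int_\Omega|\theta_I(\tau)|\,d\|T\|,\qquad
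\bN_r(T;\Omega)=\sum_w r^{-w}\,\bM^w_\Omega(T).
\]
For a Lipschitz chain $T$ over $A$, we also set
\[
\bF_\Omega(T)=\inf\{\bM_\Omega(R)+\bM_\Omega(H):\ T=R+\partial H,\ \ R,H\mbox{ Lipschitz chains}\}.
\]
\end{Def}

We have $\bM_\Omega\le\sum_w\bM^w_\Omega\le C\,\bM_\Omega$, and $\delta_r$ multiplies $\bM^w$ by $r^w$. Thus $\bN_r$ is comparable to the mass of the chain dilated by $\delta_{1/r}$.

\section{Deformations and blow-ups}

\subsection{A deformation that does not lower degrees}

Let $\cV=\Z\cup\Z^2\cup\cdots\cup\Z^n$. A word $v\in\Z^j$ has length $\ell(v)=j$, and its {\em children} are the words obtained by appending one integer. Fix smooth functions $h_j:\R^j\to[0,1]$, equal to one on $[-j,j]^j$ and supported in $(-j-1,j+1)^j$. For $v\in\Z^j$ define
\[
\gamma_v=(v_1e_1)\cdots(v_je_j)\in\G,\qquad h_v(x)=h_j\big(\pi_j(\gamma_v^{-1}x)\big).
\]
These functions have three properties.

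\begin{itemize}
\item[(P1)] If $v$ is the empty word, or if $\ell(v)<n$ and $h_v(x)>0$, then $h_{v'}(x)=1$ for some child $v'$ of $v$. Indeed, multiplication by $te_{j+1}$ preserves the first $j$ coordinates and adds $t$ to the next one.
\item[(P2)] On a ball of radius $\rho$, at most $C_\rho$ of the functions $h_v$ are not identically zero. Indeed, if $v,v'\in\Z^j$ first differ at place $i$, then $(\gamma_v^{-1}\gamma_{v'})_i$ is a nonzero integer. So the points $\pi_j\gamma_v$ are uniformly separated in $\G/\G_j$.
\item[(P3)] $dh_v$ is a combination of $\theta_1,\ldots,\theta_{\ell(v)}$ with uniformly bounded coefficients.
\end{itemize}

For $x\in\G$ consider the cube
\[
\square_x=\big\{y\in[0,1]^\cV:\ y_v=h_v(x)\mbox{ whenever }h_v(x)\in\{0,1\}\big\}.
\]
Its dimension is bounded, by (P2). The union of these cubes is a cubical complex $\cK$.

Let $y$ be a vertex of $\square_x$. Starting from the empty word, we repeatedly pass to the child $v$ with smallest last entry such that $y_v=1$. By (P1), this ends at a word $a\in\Z^n$. This word depends only on $y$, and $\gamma_a^{-1}x\in[-n-1,n+1]^n$. For a general $y\in\square_x$, we pick a random vertex whose coordinates are independent with means $y_v$. We let $\Phi(y)$ be the barycenter of the law of the resulting point $\gamma_a$.

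This defines $\Phi:\cK\to\G$. On $\square_x$, the mapping $x^{-1}\Phi$ is a polynomial with uniformly bounded degree and coefficients. Moreover,
\begin{equation}\label{tri}
\pi_j\Phi(y)\ \mbox{ depends only on the coordinates $y_v$ with $\ell(v)\le j$}.
\end{equation}
Fix $C_0\ge1$ such that $x\cdot\big(t\,(x^{-1}\Phi(y))\big)\in B_{x,C_0}$ for all $y\in\square_x$ and $0\le t\le1$. Set
\[
L=4C_0,\qquad \Omega[r]=\{x:\ d(x,\G\sm\Omega)>Lr\}.
\]
For a face $\sigma$ of $\cK$, let $x_\sigma$ be the image under $\Phi$ of its center. If $\sigma\subset\square_x$, then $d(x,x_\sigma)<C_0$. Hence $\Phi(\sigma)\subset B_{x_\sigma,2C_0}$. By (P2), a ball of radius $\rho$ contains $x_\sigma$ for at most $C_\rho$ faces $\sigma$.

Now let $(\lambda_v)$ be independent and uniformly distributed in $[1/4,3/4]$. Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $0<s<1/4$ we define
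\[
Y^s_v(x)=\psi\big((h_v(x)-\lambda_v)/s\big),\qquad Y^s(x)=(Y_v^s(x))_{v\in\cV}\in\square_x .
\]

Let $T$ be a Lipschitz $l$-chain. Any $l+1$ of the functions $h_v$ map its support onto a compact null set of $\R^{l+1}$. So, almost surely and for all small $s$, the mapping $Y^s$ sends $\spt T$ into the $l$-skeleton of $\cK$, and likewise $\spt\partial T$ into the $(l-1)$-skeleton. By the constancy theorem,
\[
Y^s_\#T=\sum_{\dim\sigma=l}c_\sigma(T)\,[\sigma].
\]
By the homotopy formula, the coefficients do not depend on small $s$, and they are locally constant in $\lambda$ on an open set of full measure. We define the random Lipschitz chains
\[
DT=\Phi_\#Y^s_\#T\quad\mbox{($s$ small)},\qquad D_rT=(\delta_r)_\#D\,(\delta_{1/r})_\#T .
\]
Almost surely, $D_r$ is additive and commutes with $\partial$. For a chain $T$ over $A$, the chain $D_rT$ takes countably many values. We denote expectation by $\E$.

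\begin{Lem}\label{coef}
Let $T$ be a Lipschitz $l$-chain over $A$ or $\Gamma$, and let $T=R+\partial H$ with $R,H$ rectifiable. If $\sigma$ is an $l$-face and $U=B_{x_\sigma,C_0}$, then
\[
\E\,|c_\sigma(T)|\le C\big(\bM_U(R)+\bM_U(H)\big).
\]
\end{Lem}

\begin{proof}
We have $dY^s_v=\omega_v\,dh_v$, where at each point the random variables $\omega_v\ge0$ are independent and $\E\,\omega_v\le2$. Each $dY_v^s$ occurs at most once in a nonzero wedge product. So the Jacobians of $Y^s$ have bounded expectation, uniformly in $s$.

Let $O_t$ be the ball of radius $t$ about the center of $\sigma$ in the supremum norm. The ball $O_{1/4}$ meets no other $l$-face. If $Y^s(x)\in O_{1/4}$, then $\sigma\subset\square_x$, and so $x\in U$. Restrict the identity $Y^s_\#T=Y^s_\#R+\partial Y^s_\#H$ to $O_t$, with $t\in(1/8,1/4)$ chosen by (F3), and project onto the plane of $\sigma$. For small $s$ we get
\[
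|c_\sigma(T)|\le C\big(\|Y^s_\#R\|(O_{1/4})+\|Y^s_\#H\|(O_{1/4})\big).
\]
Fatou's lemma concludes the proof.
\end{proof}

\begin{Pro}\label{def}
There exists $C_1\ge2$ such that the following statements hold for every Lipschitz chain $T$ over $A$, every open set $\Omega$ and every $0<r\le1$.
\begin{itemize}
\item[(a)] $D_rT-T=R+\partial H$, where $D_rT$ and $H$ are supported within distance $Lr$ of $\spt T$, and $R$ within distance $Lr$ of $\spt\partial T$. Moreover $\bN_r(D_rT;B_{x,\rho r})\le C_\rho$ for all $x$ and $\rho$.
\item[(b)] $\E\,\bM_{\Omega[r]}(D_rT)\le C_1\bM_\Omega(T)$ and $\E\,\bF_{\Omega[r]}(D_rT)\le C_1\bF_\Omega(T)$.
\item[(c)] $\E\,\bN_r(D_rT;\Omega[r])\le C_1\bN_r(T;\Omega)$.
\item[(d)] $\E\,\bM_{\Omega[r]}(D_rT)\le C_1r^{-Q}\,\bF_\Omega(T)$. The same bound holds for the expected number of faces $\sigma$ that occur in $D_rT$ with nonzero coefficient and for which $\delta_r\Phi(\sigma)$ meets $\Omega[r]$.
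\item[(e)] If $\spt\partial T\cap\Omega=\emptyset$, then $\E\,\bF_{\Omega[r]}(D_rT-T)\le C_1\,r\,\bM_\Omega(T)$.
\end{itemize}
\end{Pro}

\begin{proof}
Consider the homotopy
\[
\Psi(t,x)=x\cdot\big(t\,(x^{-1}\Phi(Y^s(x)))\big)
\]
from the identity to $\Psi_1=\Phi\circ Y^s$. It moves points by less than $C_0$, which gives the first part of (a). The second part holds because boundedly many faces are involved, each has an image of bounded area, and all coefficients have norm at most one.

By \eqref{tri}, the form $\Psi^*\theta_j$ is a combination of $dt$, of the $\theta_i$ with $i\le j$, and of boundedly many $dY^s_v$ with $\ell(v)\le j$. The coefficients are uniformly bounded. We take wedge products, and use (P3) and the independence of the $\omega_v$. For every $l$-vector $\tau$, and for $J$ of cardinality $l$ and $l+1$ respectively, we obtain
\[
\E\,|\Psi_1^*\theta_J(\tau)|\le C\sum_{d(I)\le d(J)}|\theta_I(\tau)|,\qquad
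\E\,|\Psi^*\theta_J(\partial_t\wedge\tau)|\le C\sum_{d(I)<d(J)}|\theta_I(\tau)|.
\]
The area formula, Fatou's lemma and a dilation turn the first inequality into
\[
r^{-w}\,\E\,\bM^w_{\Omega[r]}(D_rT)\le C\sum_{w'\le w}r^{-w'}\,\bM^{w'}_\Omega(T).
\]
This gives (c). Since $r\le1$, it also gives the first part of (b). The second part follows because $D_r$ commutes with $\partial$.

In the same way, the second inequality bounds the expected mass in $\Omega[r]$ of the rescaled homotopy of $T$ by
\[
C\sum_{w'<w}r^{w-w'}\,\bM_\Omega^{w'}(T)\le Cr\,\bM_\Omega(T).
\]
This gives (e), as the homotopy of $\partial T$ does not enter $\Omega[r]$.

For $r=1$, statement (d) follows by summing Lemma~\ref{coef} over the faces, since the balls $B_{x_\sigma,C_0}$ have bounded overlap. For $r<1$, observe that $\delta_{1/r}$ multiplies masses by at most $r^{-Q}$, and that $\delta_r$ does not increase them.
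\end{proof}

\subsection{Chains of a single degree}

\begin{Lem}\label{lim}
Let $S_i\to S$ in the flat norm, where $S_i$ are $k$-chains over $\Gamma$ with uniformly bounded masses and supports. If $\bM^w_\G(S_i)\to0$, then $\bM^w_\G(S)=0$.
\end{Lem}

\begin{proof}
The chain $S$ is rectifiable by (F2). We may assume that $\|S_i\|$ converges weakly to a measure $\mu$. Fix $I$ with $d(I)=w$ and a point $p$, and set $P(x)=((p^{-1}x)_i)_{i\in I}$. The pull-back under $P$ of the volume form of $\R^k$ is $\theta_I+O(|x-p|)$. Let $O_t$ be the closed Euclidean ball of center $p$ and radius $t$. By (F3), for a.e.\ small $t$ we have
\[
\bM\big(P_\#(S\res O_t)\big)\le C_p\,t\,\mu(O_t).
\]

For $\|S\|$-a.e.\ $p$, differentiation of measures gives two facts as $t\to0$. The ratio $\mu(O_t)/\|S\|(O_t)$ stays bounded. All but a fraction $o(1)$ of $\|S\|(O_t)$ lies on one $C^1$ submanifold, which is tangent to $\tau(p)$ at $p$. If $\theta_I(\tau(p))\ne0$, then $P$ is a diffeomorphism on this submanifold near $p$. The left hand side above is then at least $c\,\|S\|(O_t)$ for some $c>0$, which is impossible for small $t$.
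\end{proof}

The next proposition replaces the blow-up theorem of \cite{MV} in our setting.

\begin{Pro}\label{blw}
Let $S$ be a $k$-chain over $\Gamma$ of finite mass. Let $U$ be an open set with $\spt\partial S\cap U=\emptyset$ and $\bM_U(S)>0$. If $\bM_U^w(S)=0$ for all $w\ne q$, then $\G$ has a $k$-dimensional homogeneous subgroup of degree $q$.
\end{Pro}

\begin{proof}
In this proof, constants may depend on $S$. Let $\mu=\|S\|$. Choose a compact set $E\subset U$ with $\mu(E)>0$ that lies in an oriented $C^1$ submanifold $\Sigma$. We can arrange that on $E$ the coefficient $c$ of $S$ is continuous and nonzero, and the tangent planes of $\Sigma$ are homogeneous of degree $q$.

A ball of radius $4r$ is covered by $C$ sets of diameter less than $r$. So Fubini's theorem gives, for every Borel set $F$,
\[
\int_E\frac{\mu(B_{x,4r}\cap F)}{\mu(B_{x,r})}\,d\mu(x)\le C\,\mu\big(\{y\in F:\ d(y,E)<4r\}\big).
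\]
Taking $F=\G$ and $F=\G\sm E$, we find $r_i\to0$ and points $p_i\in E$ with $p_i\to p$, such that $\mu(B_{p_i,r_i})>0$ and
\[
\mu(B_{p_i,4r_i})\le C\mu(B_{p_i,r_i}),\qquad \mu(B_{p_i,4r_i}\sm E)=o\big(\mu(B_{p_i,r_i})\big).
\]
Let $S_i$ and $E_i$ be the images of $S\res B_{p_i,4r_i}$ and $E\cap B_{p_i,4r_i}$ under $x\mapsto\delta_{1/r_i}(p_i^{-1}x)$. This mapping preserves almost all tangent planes of $S$ in $U$, and multiplies their area by $r_i^{-q}$. Set $m_i=\|S_i\|(B_1)$. Then
\[
\bM(S_i)\le Cm_i,\qquad \|S_i\|(\G\sm E_i)=o(m_i).
\]
On $E_i$, the tangent planes converge uniformly to $W=T_p\Sigma$, and the coefficients to $c_0=c(p)\ne0$. We will prove that $W$ is a subalgebra.

We first show that $m_i$ is bounded above and away from zero. The orthogonal projection $P:\G\to W$ commutes with dilations. For large $i$, the mapping $x\mapsto P(p_i^{-1}x)$ is injective on a fixed neighbourhood of $p$ in $\Sigma$. So $P$ is injective on $E_i$. The differential of a left translation is the identity plus a mapping that raises degrees. Hence $P$ has Jacobian one on every left translate of $W$, and its Jacobian on $E_i$ tends to one uniformly. It follows that $m_i\le C$, and that
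\begin{equation}\label{nocanc}
\bM\big(P_\#(S_i\res O)\big)\ge(1-o(1))\,m_i\qquad\mbox{for every Borel set }O\supset B_1 .
\end{equation}

By (F3), there are sets $B_3\subset O_i\subset B_4$ such that $S_i'=S_i\res O_i$ has no boundary in $B_3$ and $\bM(\partial S_i')\le Cm_i$. Let $u_i:W\to\Gamma$ be the coefficient of $P_\#S_i'$. The homotopy formula gives
\[
\int_W|u_i(y+h)-u_i(y)|\,dy\le C\,|h|\,m_i\qquad\mbox{for all }h\in W.
\]
Up to an error $o(m_i)$ in $L^1$, the function $u_i$ equals $c_0$ on $F_i=P(E_i\cap O_i)$ and zero elsewhere. The measure $|F_i|$ is comparable to $m_i$. Averaging over a ball of measure $2|F_i|$, we find $h$ with $|h|\le Cm_i^{1/k}$ and $|F_i\cap(F_i+h)|\le|F_i|/2$. Therefore $m_i\le Cm_i^{1+1/k}$, and $m_i$ is bounded away from zero.

By (F1), a subsequence of $S_i'$ converges to a chain $S_\infty$, which is rectifiable by (F2). We apply (F3) and \eqref{nocanc} to a sublevel set lying between $B_1$ and $B_2$, and obtain $\|S_\infty\|(B_2)>0$.

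Let $w\in W$ be small. The homotopy $(t,x)\mapsto x\cdot(tw)$, with $0\le t\le1$, sends $S_i'$ to a chain of mass at most $C\int|w\wedge\tau|\,d\|S_i'\|$, and this tends to zero. It keeps $\partial S'_i$ outside $B_{5/2}$. Thus $S_\infty$ agrees in $B_{5/2}$ with its right translate by $w$.

Let $W'$ be the subgroup generated by $W$. By Chow's theorem, every small element of $W'$ is a product of a bounded number of small elements of $W$. So $S_\infty$ agrees in $B_2$ with its right translates by all small elements of $W'$.

Suppose that $\dim W'>k$. Then there is a compact set $E'\subset B_2$ of positive $\|S_\infty\|$-measure, lying in a $C^1$ submanifold of dimension $k$, and a vector $w\in W'$ nowhere tangent to this submanifold along $E'$. If $E'$ is small enough, the sets $E'\cdot(tw)$ are pairwise disjoint for small $t$. Their measures are bounded below, which contradicts $\bM(S_\infty)<\infty$. Hence $W'=W$.
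\end{proof}

\begin{Pro}\label{gain}
Assume that no $k$-dimensional homogeneous subgroup has degree $q$. For every $\eta>0$ there exists $C_\eta$ such that
\[
\E\,\bN_r(D_rT;\Omega[r])\le\eta\,r^{-q}\,\bM^q_\Omega(T)+C_\eta\sum_{w\ne q}r^{-w}\,\bM^w_\Omega(T)
\]
for all $0<r\le1$ and all Lipschitz $k$-chains $T$ over $A$ with $\spt\partial T\cap\Omega=\emptyset$.
\end{Pro}

\begin{proof}
By dilation we may take $r=1$. Let $\sigma$ be a $k$-face whose image meets $\Omega[1]$. Set $U=B_{x_\sigma,C_0}$ and $U'=B_{x_\sigma,2C_0}\subset\Omega$, and
\[
m=\bM_{U'}(T),\qquad m'=\sum_{w\ne q}\bM^w_{U'}(T),\qquad p=\E\,|c_\sigma(T)|.
\]
Thus $p$ is the probability that $c_\sigma(T)\ne0$. It suffices to prove that $p\le\eta m+C_\eta m'$. Indeed, we can then sum over $\sigma$ and rename $\eta$. The inequality is trivial if $m=0$ or $m\ge1/\eta$.

Suppose that $m>0$ is small, and let $t=m^{1/(2Q)}$. Then $U\subset U'[t]$. By Proposition~\ref{def}(d), the chain $D_tT$ has no mass in $U$, with probability at least $1-C_1m^{1/2}\ge1/2$. On this event $\bF_U(T)\le\bF_U(D_tT-T)$. So (e) gives $\bF_U(T)\le2C_1tm$. By Lemma~\ref{coef}, we get $p\le Ctm\le\eta m$, provided $m\le m_0=m_0(\eta)$.

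There remains the range $m_0\le m\le1/\eta$. We claim that there is $\delta>0$ such that $m'\le\delta$ implies $p\le\eta m_0$. This is enough, since $p\le1\le m'/\delta$ when $m'>\delta$.

If the claim fails, there are chains $T_i$ and faces $\sigma_i$ with $m_i\le1/\eta$, $m_i'\to0$ and $p_i>\eta m_0$. The coefficients of $T_i$ lie in a finite cyclic subgroup of $\Q/\Z$. The average of the norm of $\Gamma$ over a nontrivial finite cyclic subgroup is at least $1/5$. Averaging over integer multiples, we find $\nu_i\in\Z$ such that $S_i=\nu_iT_i$, viewed as a chain over $\Gamma$, satisfies
\begin{equation}\label{big}
\E\,|c_{\sigma_i}(S_i)|\ge\eta m_0/5 .
\end{equation}
Moreover $\|S_i\|\le\|T_i\|$.

Translate $S_i$ on the left by $x_{\sigma_i}^{-1}$. By (F3), we can restrict it to a set between $B_{3C_0/2}$ and $B_{2C_0}$ so that the boundary masses are bounded. By (F1), a subsequence of the restricted chains converges to a chain $S$ with no boundary in $B_{3C_0/2}$. By Lemma~\ref{lim} and Proposition~\ref{blw}, $S$ has no mass in this ball. Consequently $S_i=R_i+\partial H_i$, where the masses of $R_i$ and $H_i$ in $B_{x_{\sigma_i},C_0}$ tend to zero. These chains are rectifiable by (F2), so Lemma~\ref{coef} contradicts \eqref{big}.
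\end{proof}

\section{Coverings and dimension}

We now fix the parameters and prove the results stated in the introduction. Set
\[
a=4Q,\qquad \eta=\tfrac12\,C_1^{-4a}.
\]
Let $C_\eta$ be a constant that works in Proposition~\ref{gain} for all the finitely many relevant pairs $(k,q)$. Choose $\Lambda\ge\max\{C_\eta/\eta,\,C_1^{8a}\}$, and define
\[
\alpha=\frac{\log C_1}{\log\Lambda},\qquad \kappa=2a\alpha,\qquad \ep=\frac\alpha\iota .
\]
These numbers depend only on $(\G,d)$, and they satisfy
\begin{equation}\label{par}
\kappa\le1/4,\qquad 2\eta=\Lambda^{-2\kappa}.
\end{equation}

Let $X$ be as in Theorem~\ref{main}. If $\dim_P^EX<k+\ep$, then $X$ is a countable union of compact sets of upper box dimension less than $k+\ep$. By the sum theorem, \cite{HW}, one of them has topological dimension $k$. So we may assume from now on that $X$ has upper box dimension less than $k+\ep$, or that $\cH_E^k(X)<\infty$. The letter $K$ denotes constants that may depend on $X$.

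\begin{Lem}\label{init}
There are a smooth mapping $f:\G\to\R^k$ and a compact set $Z\subset\{|f|\ge1/2\}$ with the following property. For every small $t>0$ there is a Lipschitz $k$-chain $z$ over $A$ such that:
\begin{itemize}
\item[(i)] $\spt z$ lies within Euclidean distance $Kt$ of $X$, $\spt\partial z\subset Z$ and $\bM(z)\le Kt^{-\ep}$;
\item[(ii)] $f_\#z$ has a nonzero constant coefficient on $\{|y|<1/2\}$;
\item[(iii)] for every small $u>0$ there is a Lipschitz chain $z'$ with $\bM(z')\le Ku^{-\ep}$ and $\bF_\Omega(z-z')\le Ku^{1-\ep}$, where $\Omega$ is the set of points at Euclidean distance larger than $Ku$ from $Z$.
\end{itemize}
\end{Lem}

\begin{proof}
Since $\dim_{top}X=k$, some continuous mapping $X\to\R^k$ has a stable value, see Theorem VI.2 of \cite{HW}. After approximating and rescaling, we obtain a smooth $f$ such that every continuous $f':X\to\R^k$ with $|f'-f|\le3$ has a zero. Let $Z$ be the set of points within Euclidean distance one of $X$ where $|f|\ge1/2$.

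As $\cH^{k+1}_E(X)=0$, the Federer-Fleming projection gives a continuous mapping $\phi$ of $X$ into the $k$-skeleton of the cubical grid of mesh $t$, which moves points by at most $Ct$. Its image lies in a finite subcomplex $\Pi$, within distance $Ct$ of $X$, that has at most $Kt^{-k-\ep}$ faces of dimension $k$. Under the first assumption on $X$, this follows by counting the cubes that meet $X$. Under the second, one chooses $\phi$ with $\cH^k_E(\phi(X))\le C\cH^k_E(X)$ and projects the partially covered $k$-faces to their boundaries. In that case there are at most $Kt^{-k}$ faces of dimension $k$.

Let $\Pi_0$ be the union of the closed faces of $\Pi$ that meet $\{|f|\ge1\}$. For small $t$ we have $\Pi_0\subset Z$. Let $\omega\in H^k(\Pi,\Pi_0;\Z)$ be the pull-back under $f$ of a generator of $H^k(\R^k,\{|y|\ge1/2\};\Z)$.

Suppose that $\omega=0$. By Hopf's extension theorem, $f|_{\Pi_0}$ extends to a mapping $f':\Pi\to\R^k\sm\{0\}$. On the closure of $\Pi\sm\Pi_0$ we have $|f|\le1$, and by a radial retraction we can arrange $|f'|\le1$ there. Then $f'\circ\phi$ has no zero, and $|f'\circ\phi-f|\le3$ for small $t$. This contradicts the choice of $f$.

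Thus $\omega\neq0$. Since
\[
H_k(\Pi,\Pi_0;\Q/\Z)=\operatorname{Hom}\big(H^k(\Pi,\Pi_0;\Z),\Q/\Z\big),
\]
some cellular relative cycle $z$ over $A$ pairs nontrivially with $\omega$. It satisfies (i) and (ii).

In (iii) we take $z'=z$ if $u\le 2t$ or if $\cH^k_E(X)<\infty$. Otherwise we apply Proposition~\ref{def} in the abelian group $\R^n$, with all degrees equal to one. We do so successively at the scales $t'=2t,4t,\ldots$ that do not exceed $u$. The chain obtained at scale $t'$ lies within distance $Kt'$ of $X$, and its boundary within distance $Kt'$ of $Z$. By (a) and the bound on the box dimension, its mass is at most $K(t')^{-\ep}$. By (e), the random choices can be made so that each step has flat norm at most $K(t')^{1-\ep}$ in $\Omega$. We sum these bounds and let $z'$ be the last chain. Everything takes place in a fixed bounded set, where $g$ is comparable to the Euclidean metric.
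\end{proof}

Fix a number $\Lambda'\ge\Lambda$, on which the constants $K$ may also depend. Consider any finite sequence of scales
\[
r_0>r_1>\cdots>r_J,\qquad \Lambda\le r_j/r_{j+1}\le\Lambda',
\]
with $r_0$ small. We take $z$ from Lemma~\ref{init}, with $t$ a small fixed multiple of $r_J^\iota$. By \eqref{comp}, the support of $z$ then lies within distance $r_J$ of $X$, and $\bM(z)\le Kr_J^{-\alpha}$. Using independent random choices at each step, we define
\[
T_J=z,\qquad T_j=D_{r_j}T_{j+1},\qquad \Omega_j=\{x:\ d(x,Z)>2Lr_j\}.
\]
Then $\Omega_j\subset\Omega_{j+1}[r_j]$ and $\spt\partial T_j\cap\Omega_j=\emptyset$.

By Proposition~\ref{def}(a), we have $T_0-z=R+\partial H$ with $R$ supported within distance $2Lr_0$ of $Z$. If $r_0$ is small, $f_\#T_0$ therefore agrees with $f_\#z$ on $\{|y|<1/4\}$. Also, the points of $\spt T_0$ where $|f|<1/4$ belong to $\Omega_0$. As $f$ is locally Lipschitz, there is $c_X>0$, independent of the scales, such that almost surely
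\begin{equation}\label{low}
\bM_{\Omega_0}(T_0)\ge c_X .
\end{equation}

Iterating Proposition~\ref{def}(b) would bound the mass of $T_j$ only in terms of the finest scale $r_J$. The next proposition gives a bound in terms of $r_j$.

\begin{Pro}\label{eucl}
If $r_0$ is small enough, then $b_j=\E\,\bM_{\Omega_j}(T_j)$ satisfies $b_j\le Kr_j^{-\kappa}$ for every $j$. The constant $K$ does not depend on $J$ or on the scales.
\end{Pro}

\begin{proof}
Let $B=\max_jb_jr_j^\kappa$, and fix $j$. Let $i$ be the least index with $r_i\le r_j^a$, or $i=J$ if there is none. Then
\[
r_i\ge r_j^a/\Lambda',\qquad C_1^{i-j}\le C_1r_j^{-a\alpha}=C_1r_j^{-\kappa/2}.
\]
If $i=J$, Proposition~\ref{def}(b) gives $b_j\le C_1^{i-j}\bM(z)\le Kr_j^{-\kappa}$.

Otherwise $j<i<J$. We apply Lemma~\ref{init}(iii) with $u$ a small fixed multiple of $r_i^\iota$, so that the set $\Omega$ there contains $\Omega_i$. We obtain $z'$ with
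\[
\bM(z')\le Kr_j^{-\kappa/2},\qquad \bF_{\Omega_i}(z-z')\le Kr_i^{1-\kappa}.
\]
For $i\le l<J$ we have $\Omega_i\subset\Omega_l$, so Proposition~\ref{def}(e) gives
\[
\E\,\bF_{\Omega_i}(T_l-T_{l+1})\le C_1r_l\,b_{l+1}\le KB\,r_l^{1-\kappa}.
\]
Summing over $l$ and using $a(1-\kappa)\ge3Q$, we get
\[
\E\,\bF_{\Omega_i}(T_i-z')\le K(1+B)\,r_i^{1-\kappa}\le K(1+B)\,r_j^{3Q}.
\]

Now $T_j$ is the sum of the images of $z'$ and of $T_i-z'$ under $D_{r_j}\cdots D_{r_{i-1}}$. For the first chain we use the mass estimate in (b) at every step. For the second we use the flat estimate in (b), and (d) at the last step. The result is
\[
b_j\le C_1^{i-j}\Big(Kr_j^{-\kappa/2}+K(1+B)\,r_j^{2Q}\Big).
\]
Hence $B\le K+K(1+B)\,r_0^{2Q}$. Since $B$ is finite, the claim follows for small $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $q=q_k$, and suppose that $\dim_HX<q$. Choose $\beta\in(q-1/2,q)$ with $\beta>\dim_HX$, and then $\Lambda'\ge\Lambda$ with
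\[
C_1(\Lambda')^{\beta-q}\le1/2.
\]

Take a small $r_0$. We choose indices $0=j_{k-1}<j_k<\cdots<j_{q-1}=j_*$, and we let the ratio $r_j/r_{j+1}$ equal $\Lambda$ for $j<j_*$ and $\Lambda'$ for $j\ge j_*$. The indices are taken so far apart that
\begin{equation}\label{apart}
r_{j_p}^\kappa\le r_{j_{p-1}}^{1+\kappa}\qquad\mbox{for }k\le p\le q-1 .
\end{equation}
Since $\beta>\dim_HX$, we can cover $X$ by finitely many balls $B_{x_m,\rho_m}$ with
\[
\rho_m\in\{r_j:\ j\ge j_*\},\qquad \sum_m\rho_m^\beta\le r_{j_*}^\beta .
\]
Finally, we choose $J$ with $r_J<\min_m\rho_m$, and construct the chains $T_j$ as above. The constants $K$ below do not depend on $r_0$, the indices, the covering or $J$. Setting $n_j=\E\,\bN_{r_j}(T_j;\Omega_j)$, we will prove by descending induction that
\begin{equation}\label{claim}
n_{j_p}\le K\,r_{j_p}^{-p-\kappa}\qquad\mbox{for }p=q-1,\,q-2,\ldots,k-1 .
\end{equation}

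We begin with $p=q-1$, where the covering is used. Let $\Omega_j'$ be the set of points at distance larger than $2Lr_j$ from $Z$ and from all the balls of the covering with $\rho_m>r_j$. Let $n_j'=\E\,\bN_{r_j}(T_j;\Omega_j')$, and let $\nu_j$ be the number of balls with $\rho_m=r_j$. Then $n_J'=0$ and $n'_{j_*}=n_{j_*}$. Moreover,
\[
\Omega_j'\subset\Omega_{j+1}'[r_j]\cup\bigcup_{\rho_m=r_j}B_{x_m,(2L+2)r_j}.
\]
For $j_*\le j<J$, parts (a) and (c) of Proposition~\ref{def} yield
\[
n_j'\le C_1\,\E\,\bN_{r_j}(T_{j+1};\Omega'_{j+1})+C\nu_j .
\]
In the sum defining $\bN_{r_j}$, the terms of degree $w\ge q$ contribute at most $(\Lambda')^{-q}n'_{j+1}$. The other terms contribute at most $Cr_j^{-(q-1)}b_{j+1}$. By Proposition~\ref{eucl} and the choice of $\Lambda'$,
\[
r_j^\beta n_j'\le\tfrac12\,r_{j+1}^\beta n_{j+1}'+K\,r_j^{\beta-q+1-\kappa}+C\nu_jr_j^\beta .
\]
Since $\beta-q+1-\kappa\ge1/4$, summing over $j$ gives
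\[
r_{j_*}^\beta n_{j_*}\le K\,r_{j_*}^{\beta-q+1-\kappa}+C\,r_{j_*}^\beta .
\]
This is \eqref{claim} for $p=q-1$.

Assume now that \eqref{claim} holds for some $p$ with $k\le p\le q-1$. As $p<q_k$, no $k$-dimensional homogeneous subgroup has degree $p$. We apply Proposition~\ref{gain} in this degree, and estimate the terms of degree $w<p$ by Proposition~\ref{eucl}. For $j<j_*$ we obtain
\[
n_j\le\big(\eta\Lambda^{-p}+C_\eta\Lambda^{-p-1}\big)\,n_{j+1}+K\,r_j^{-(p-1)-\kappa}.
\]
By the choice of $\Lambda$ and by \eqref{par}, the coefficient of $n_{j+1}$ is at most $2\eta\Lambda^{-p}=\Lambda^{-p-2\kappa}$. Therefore
\[
r_j^{p+2\kappa}\,n_j\le r_{j+1}^{p+2\kappa}\,n_{j+1}+K\,r_j^{1+\kappa}.
\]
We sum over $j_{p-1}\le j<j_p$, and use the induction hypothesis and \eqref{apart}:
\[
r_{j_{p-1}}^{p+2\kappa}\,n_{j_{p-1}}\le K\,r_{j_p}^\kappa+K\,r_{j_{p-1}}^{1+\kappa}\le K\,r_{j_{p-1}}^{1+\kappa}.
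\]
This is \eqref{claim} for $p-1$, and the induction is complete.

Every $k$-form $\theta_I$ has $d(I)\ge k$. So the case $p=k-1$ of \eqref{claim} gives
\[
\E\,\bM_{\Omega_0}(T_0)\le r_0^k\,n_0\le K\,r_0^{1-\kappa}.
\]
For small $r_0$, this contradicts \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
The lower bound is Theorem~\ref{main}. The upper bound is the covering estimate of \cite{BTW}, which we recall for graded groups. Let $e=d_{n-k+1}$. For small $r$, the $r$-neighbourhood with respect to $d$ of $\{|y|\le r^e\}$ lies in the box $\{|x_i|\le C(r^e+r^{d_i})\}$. By comparing volumes, a Euclidean ball of radius $r^e$ in a fixed bounded set is covered by at most
\[
K\prod_{d_i>e}r^{e-d_i}=K\,r^{ke-Q_k}
\]
balls of radius $r$ for the distance $d$. So a bounded set of Euclidean upper box dimension less than $k+\delta$ has Hausdorff dimension at most $Q_k+e\delta$. It follows that $\dim_P^EX=k$ implies $\dim_HX\le Q_k$.

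Conversely, let $\beta\in[q_k,Q_k]$. The subgroup $\G_{n-k}$ is Ahlfors regular of dimension $Q_k$, so it contains a compact set of Hausdorff dimension $\beta$. Let $X$ be the union of this set and a closed $k$-cube in a homogeneous subgroup of dimension $k$ and degree $q_k$. Then $X$ contains a $k$-cube and lies in the union of two $k$-planes. Hence $\dim_{top}X=\dim_P^EX=k$ and $\dim_HX=\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{holder}]
In the first case, the image has upper box dimension less than $k+\ep$. In the second, it has finite $\cH_E^k$ measure, by Morrey's inequality applied on the cubes of a fine grid. In both cases Theorem~\ref{main} applies. The last assertion holds because an $\alpha$-H\"older image of $[0,1]^k$ has Hausdorff dimension at most $k/\alpha$.
\end{proof}

\end{document}
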